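\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem*{ThmP}{Theorem 1$'$}
\newtheorem*{Known}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\sa}{\sigma_\alpha}
\newcommand{\bmo}{\mathrm{BMO}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Duality for arbitrary inner functions]{Duality for coinvariant subspaces of $H^1$\\ generated by arbitrary inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ be any non-constant inner function. We show that the dual space to $K^1_\theta\cap zH^1$ consists of the functions in $K^2_\theta$ whose traces on two Clark measures of $\theta$ have exponentially integrable oscillation. The constants do not depend on $\theta$, and one Clark measure is in general not enough. We also prove that Bessonov's formula $(K^1_\theta\cap zH^1)^*=\bmo(\sa)$ holds, even for a single $\alpha$, only if $\theta$ is one-component. As an application we describe, for every $\theta$, the truncated Hankel operators that have a bounded symbol.
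\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disk, and let $m$ be the normalized Lebesgue measure on $\T=\partial\D$. A non-constant inner function $\theta$ generates the shift-coinvariant subspaces
$$
K^p_\theta=H^p\cap\bar z\theta\ov{H^p},\qquad 1\le p\le\infty .
$$
For $1<p<\infty$ the dual space to $K^p_\theta$ is $K^{p/(p-1)}_\theta$. The case $p=1$ is different: Dyakonov \cite{Dy} showed that $K^2_\theta\cap\bmo(\T)$ is strictly smaller than the dual space unless $\theta$ is a finite Blaschke product.

The function $\theta$ is called \emph{one-component} \cite{Co} if the set $\{|\theta|<\delta\}$ is non-empty and connected for some $\delta<1$. For such functions Bessonov \cite{Be} proved that
\begin{equation}\label{bes}
(K^1_\theta\cap zH^1)^*=\bmo(\sa),
\end{equation}
where $\sa$ is a Clark measure of $\theta$; see also \cite{BP} for Bernstein spaces. In this paper we find the dual space with no assumption on $\theta$, and we determine exactly when it is given by \eqref{bes}.

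\subsection{Clark measures and traces}
Put $P_z(\xi)=(1-|z|^2)/|1-\bar\xi z|^2$ and $P[\mu](z)=\int_\T P_z\,d\mu$. For $\alpha\in\T$, the Clark measure $\sa$ is the singular measure on $\T$ with
$$
P[\sa]=\frac{1-|\theta|^2}{|\alpha-\theta|^2}.
$$
By the theorems of Clark \cite{Cl} and Poltoratski \cite{Po}, each $F\in K^2_\theta$ has angular boundary values $V_\alpha F$ at $\sa$-almost all points, and those of $\theta$ equal $\alpha$. The operator $V_\alpha:K^2_\theta\to L^2(\sa)$ is unitary, and
\begin{equation}\label{clark}
(V_\alpha^{-1}f)(z)=(1-\bar\alpha\theta(z))\int_\T\frac{f(\xi)\,d\sa(\xi)}{1-\bar\xi z}.
\end{equation}
For $g\in K^2_\theta$ consider the functional
$$
\Phi_g(F)=\int_\T F\bar g\,dm=\int_\T V_\alpha F\cdot\ov{V_\alpha g}\,d\sa,\qquad F\in K^2_\theta\cap zH^2,
$$
and let $\|\Phi_g\|\in[0,\infty]$ be its norm with respect to $\|F\|_1=\int|F|\,dm$. Since $K^2_\theta$ is dense in $K^1_\theta$ (see \cite{CR}), every continuous functional on $K^1_\theta\cap zH^1$ is the extension of some $\Phi_g$. The trace $V_\alpha g$ is determined by the functional up to an additive constant. So the problem is to decide, from the traces of $g$, whether $\|\Phi_g\|<\infty$.

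\subsection{The main result}
Let $\Psi(t)=e^t-1-t$. For a finite positive measure $\mu$ on $\T$ and $b\in L^1(\mu)$, let $\|b\|_{\mu,\exp}$ be the infimum of those $\lambda>0$ for which every $z\in\D$ admits a number $c\in\C$ with
\begin{equation}\label{def}
\int_\T\Psi\Bigl(\frac{|b-c|}{\lambda}\Bigr)P_z\,d\mu\le1 .
\end{equation}
We write $b\in\bmo_{\exp}(\mu)$ if $\|b\|_{\mu,\exp}<\infty$. For $\mu=m$ this is the usual space $\bmo(\T)$, by the John--Nirenberg inequality.

\begin{Thm}\label{t1}
Let $\theta$ be a non-constant inner function, let $\alpha\ne\beta$ be points of $\T$, and let $g\in K^2_\theta$. The functional $\Phi_g$ is continuous on $K^1_\theta\cap zH^1$ if and only if $V_\alpha g\in\bmo_{\exp}(\sa)$ and $V_\beta g\in\bmo_{\exp}(\sigma_\beta)$. Moreover,
\begin{equation}\label{main}
c\max_{\gamma=\alpha,\beta}\|V_\gamma g\|_{\sigma_\gamma,\exp}\le\|\Phi_g\|\le\frac{C}{|\alpha-\beta|}\max_{\gamma=\alpha,\beta}\|V_\gamma g\|_{\sigma_\gamma,\exp},
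\end{equation}
where $c,C>0$ are absolute constants.
\end{Thm}

The Clark measures here need not be discrete or doubling. For one-component $\theta$ the two conditions reduce to one, and we recover \eqref{bes}; see Section \ref{soc}. In general neither measure can be omitted, and $\Psi(t)$ cannot be replaced by $t^2$; see Proposition \ref{example}.

Theorem \ref{t1} has a predual form. Let $\Psi_*(t)=(1+t)\log(1+t)-t$. Call $F\in K^2_\theta$ a \emph{$\gamma$-molecule} if $V_\gamma F=aP_z$ for some $z\in\D$ and $a\in L^\infty(\sigma_\gamma)$ such that
$$
\int_\T aP_z\,d\sigma_\gamma=0,\qquad \int_\T\Psi_*(|a|)P_z\,d\sigma_\gamma\le1 .
$$

\begin{ThmP}
Every molecule satisfies $\|F\|_1\le C$. If $\alpha\neq\beta$, then every $F\in K^1_\theta\cap zH^1$ is a sum $\sum\lambda_kF_k$, where each $F_k$ is an $\alpha$- or a $\beta$-molecule and $\sum|\lambda_k|\le C\|F\|_1/|\alpha-\beta|$. The constant $C$ is absolute.
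\end{ThmP}

Two earlier ideas enter Theorem \ref{t1}. Aleksandrov \cite{Al94} found that two Clark measures control the $L^p$-norm on $K^2_\theta$ for $p>2$. Exponential conditions like \eqref{def} describe the restrictions of $\bmo$ functions to measurable sets (Wolff, see \cite[Chapter IV]{GR}) and the values of $\mathrm{BMOA}$ functions on interpolating sequences (Sundberg \cite{Su}). Our proof expresses $g$ through the Poisson means of its two traces. We then extend these means from a smoothed Carleson contour to functions in $\mathrm{BMOA}$.

\subsection{The role of the one-component condition}
The space $\bmo(\mu)$ in \eqref{bes} consists of all $b\in L^1(\mu)$ with
$$
\|b\|_{\mu^*}=\sup_\Delta\frac1{\mu(\Delta)}\int_\Delta|b-\langle b\rangle_{\Delta,\mu}|\,d\mu<\infty ,
$$
where $\Delta$ ranges over arcs of positive mass and $\langle b\rangle_{\Delta,\mu}$ is the $\mu$-mean of $b$ over $\Delta$. Put $X_\alpha=\{V_\alpha g:\ g\in K^2_\theta,\ \|\Phi_g\|<\infty\}$. Then \eqref{bes} says that $X_\alpha=\bmo(\sa)$.

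\begin{Thm}\label{t2}
Let $\theta$ be a non-constant inner function and let $\alpha\in\T$. Then $X_\alpha=\bmo(\sa)$ if and only if $\theta$ is one-component.
\end{Thm}

The ``if'' part is the main theorem of \cite{Be}; the converse is what we prove.

\subsection{Truncated Hankel operators}
For $\phi\in L^2(\T)$, the operator $\Gamma_\phi$ sends $f\in K^\infty_\theta$ to the orthogonal projection of $\phi f$ onto $\ov{zK^2_\theta}$. It has a unique \emph{standard} symbol in $\ov{K^2_{\theta^2}\cap zH^2}$. Let $\nu_\alpha$ denote the Clark measures of $\theta^2$.

If $\theta$ is one-component, every bounded $\Gamma_\phi$ has a bounded symbol \cite{BBK}, and boundedness is equivalent to a $\bmo(\nu_\alpha)$ condition on the standard symbol \cite{Be}. Bounded operators without bounded symbols were found in \cite{BCFMT}. Looi \cite{Lo} and Ma \cite{Ma} recently proved that they exist for every $\theta$ that is not one-component. The next result tells which individual operators have a bounded symbol.

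\begin{Thm}\label{t3}
Let $\theta$ be a non-constant inner function, let $\alpha\in\T$, and let $\phi$ be the standard symbol of $\Gamma_\phi$. Then $\Gamma_\phi$ has a bounded symbol if and only if the traces of $\phi$ lie in $\bmo_{\exp}(\nu_\alpha)$ and $\bmo_{\exp}(\nu_{-\alpha})$. The least $L^\infty$-norm of a symbol is comparable, with absolute constants, to $\|\phi\|_{\nu_\alpha,\exp}+\|\phi\|_{\nu_{-\alpha},\exp}$.
\end{Thm}

\section{Proofs of Theorem \ref{t1} and Theorem 1$'$}

In this section the constants in $\lesssim$ and $\asymp$ are absolute unless stated otherwise. For an arc $I$, we denote by $kI$ the concentric arc of measure $\min(km(I),1)$.

\subsection{Preliminaries}
Formula \eqref{clark}, Kolmogorov's theorem on Cauchy integrals of measures, and Clark's theorem give
\begin{equation}\label{weak}
m\{|V_\alpha^{-1}f|>t\}\lesssim\|f\|_{L^1(\sa)}/t,\qquad \|V_\alpha^{-1}f\|_2=\|f\|_{L^2(\sa)} .
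\end{equation}
Interpolation (cf.\ \cite{Al89}) yields
\begin{equation}\label{interp}
\|V_\alpha^{-1}f\|_1\lesssim p\,\|f\|_{L^{p/(p-1)}(\sa)},\qquad 2\le p<\infty .
\end{equation}

For $g\in K^2_\theta$, the function $g^\sharp=\bar z\theta\bar g$ lies in $K^2_\theta$, and $V_\gamma g^\sharp=\gamma\bar\xi\,\ov{V_\gamma g}$, as one checks on reproducing kernels. Put $\tilde g=zg^\sharp$ and introduce the Poisson means of the traces,
$$
w_\gamma=P[(V_\gamma g)\sigma_\gamma]\big/P[\sigma_\gamma].
$$

\begin{Lem}\label{lid}
For $\alpha\ne\beta$ we have, everywhere in $\D$,
\begin{equation}\label{id}
g=\frac{(\theta-\beta)w_\alpha-(\theta-\alpha)w_\beta}{\alpha-\beta}.
\end{equation}
For each $z\in\D$, the number $\inf_c\int|V_\gamma g-c|^2P_z\,d\sigma_\gamma$ does not depend on $\gamma$.
\end{Lem}

\begin{proof}
Write $P_z(\xi)=\frac1{1-\bar\xi z}+\frac{\xi\bar z}{1-\xi\bar z}$ and apply \eqref{clark} to $g$ and $g^\sharp$. This gives
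$$
P[(V_\gamma g)\sigma_\gamma]=\frac g{1-\bar\gamma\theta}+\frac{\gamma\,\ov{\tilde g}}{1-\gamma\bar\theta}.
$$
Hence $w_\gamma=u+\gamma v$, where
$$
u=\frac{g-\theta\ov{\tilde g}}{1-|\theta|^2},\qquad v=\frac{\ov{\tilde g}-\bar\theta g}{1-|\theta|^2}.
$$
Since $u+\theta v=g$, we obtain \eqref{id}.

Now fix $z$ and put
$$
h(\zeta)=\frac{g(\zeta)-\ov{\tilde g(z)}\theta(\zeta)}{1-\bar z\zeta},\qquad k(\zeta)=\frac{1-\ov{\theta(z)}\theta(\zeta)}{1-\bar z\zeta}.
$$
Both functions lie in $K^2_\theta$; for $h$, note that $\bar\zeta\theta\bar h=(\tilde g-\tilde g(z))/(\zeta-z)\in H^2$. Taking traces, we see that the infimum equals $(1-|z|^2)\inf_c\|h-ck\|_2^2$.
\end{proof}

\subsection{The lower estimate in \eqref{main}}
Let $\|\Phi_g\|<\infty$ and $b=V_\alpha g$. By the Hahn--Banach theorem, $\Phi_g(F)=\int F\psi\,dm$ with $\|\psi\|_\infty=\|\Phi_g\|$. By \eqref{clark}, $F(0)=0$ exactly when $\int V_\alpha F\,d\sa=0$. So there is a number $c$ such that
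$$
\int f\,\ov{(b-c)}\,d\sa=\int\psi\,V_\alpha^{-1}f\,dm,\qquad f\in L^2(\sa).
$$
By \eqref{interp}, $\|b-c\|_{L^p(\sa)}\le Cp\|\Phi_g\|$ for $p\ge2$. Expanding $\Psi$ in a power series and using $p^p\le e^pp!$, we get \eqref{def} at $z=0$ for every $\lambda>2eC\|\Phi_g\|$.

For a general $z$, let $\tau$ be an automorphism of $\D$ with $\tau(0)=z$. The Clark measure $\sigma'_\alpha$ of $\theta\circ\tau$ is the image of $P_z\sa$ under $\tau^{-1}$. Put $UF(\zeta)=F(\tau(\zeta))\,\zeta\tau'(\zeta)/\tau(\zeta)$. On $\T$ we have
$$
UF=(F\circ\tau)|\tau'|=(F/P_z)\circ\tau .
$$
Thus $U$ preserves the $L^1$-norm, commutes with complex conjugation, and maps $zH^2$ onto itself. Therefore it maps $K^2_\theta\cap zH^2=zH^2\cap\theta\ov{zH^2}$ onto $K^2_{\theta\circ\tau}\cap zH^2$. Passing to angular boundary values,
$$
\int UF\cdot\ov{b\circ\tau}\,d\sigma'_\alpha=\int F\,\bar b\,d\sa .
$$
So $b\circ\tau$ generates a functional of norm $\|\Phi_g\|$ for the inner function $\theta\circ\tau$. The case already proved, applied to $b\circ\tau$, is \eqref{def} at $z$. \qed

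\subsection{An extension lemma}
For an open arc $I\ne\T$ put $Q_I=\{r\xi:\xi\in I,\ 1-m(I)<r<1\}$, and let $Q_\T=\D$. The Carleson norm of a measure $\nu\ge0$ on $\D$ is $\|\nu\|_C=\sup_I\nu(Q_I)/m(I)$.

The next lemma is a version of the theorems of Wolff and Sundberg. We prove it by the known route through Rubio de Francia's iteration \cite{GR} and the Coifman--Rochberg theorem \cite{CoR}.

\begin{Lem}\label{lext}
Let $\nu$ be a positive measure and $w$ a real Borel function on $\D$. Suppose that for each arc $I$ there is a real $c_I$ with $\int_{Q_I}e^{|w-c_I|}\,d\nu\le A\,m(I)$. Then there is $\varphi\in\mathrm{BMOA}$ such that $\|\varphi\|_{m^*}$ and $\||w-\varphi|\,\nu\|_C$ are bounded by a constant depending only on $A$.
\end{Lem}

\begin{proof}
Constants may depend on $A$. We have $\|\nu\|_C\le A$, and we may assume $\nu\neq0$. Put $[h]_I=m(I)^{-1}\int_{Q_I}|h|\,d\nu$ and
$$
Mh(z)=\sup_{Q_I\ni z}[h]_I\quad(z\in\D),\qquad Mh(\xi)=\sup_{I\ni\xi}[h]_I\quad(\xi\in\T).
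$$
The hypothesis gives $[e^w]_I[e^{-w}]_I\le A^2$ for all $I$. Let $\nu_\pm=e^{\pm w}\nu$. By the Cauchy--Schwarz inequality,
$$
\nu_\pm(Q_{3I})\,[h]_I^2\le9A^2\int_{Q_I}|h|^2\,d\nu_\pm .
$$
The Vitali covering lemma now shows that $M$ is of weak type $(2,2)$ with respect to $\nu_\pm$. It is also bounded on $L^\infty$, hence on $L^3(\nu_\pm)$. So the sublinear operator
$$
Sh=e^{w/3}M(e^{-w/3}h)+e^{-w/3}M(e^{w/3}h)
$$
has norm at most $B\lesssim1$ on $L^3(\nu)$. Put $h=\sum_{k\ge0}(2B)^{-k}S^k1$ and $u_\pm=he^{\pm w/3}\in L^1(\nu)$. Then $Sh\le2Bh$, so that, $\nu$-almost everywhere,
$$
Mu_\pm\le2Bu_\pm,\qquad w=\tfrac32(\log u_+-\log u_-).
$$
It suffices to find $\varphi$ for $\log u$ in place of $w$, where $u=u_\pm$.

We have $\log(u/Mu)\ge-\log 2B$. If $\nu(Q_I)>0$, then
$$
\int_{Q_I}\log^+\frac u{Mu}\,d\nu\le\int_{Q_I}\frac{u}{[u]_I}\,d\nu=m(I).
$$
Hence $\||\log u-\log Mu|\,\nu\|_C\lesssim1$.

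Next, put $N_I=\sup_{J\supset I}[u]_J$. On $I$ we have $N_I\le Mu\le M(u\chi_{Q_{3I}})+3N_I$, and the Vitali lemma gives
$$
m\{\xi\in\T:M(u\chi_{Q_{3I}})(\xi)>t\}\lesssim N_Im(I)/t .
$$
Therefore $W=\log Mu|_\T$ satisfies $\int_I|W-\log N_I|\,dm\lesssim m(I)$. In particular, $\|W\|_{m^*}\lesssim1$. Let $I$ be the arc of measure $1-|z|$ centered at $z/|z|$. Then $Mu(z)\asymp N_I$, so
$$
P[Wm](z)=\langle W\rangle_{I,m}+O(1)=\log Mu(z)+O(1).
$$
By Fefferman's theorem, $W=\varphi+\psi$ with $\varphi\in\mathrm{BMOA}$ and $\|\varphi\|_{m^*}+\|\psi\|_\infty\lesssim1$. Then $\varphi-\log Mu=O(1)$ in $\D$, and the lemma follows.
\end{proof}

\subsection{The upper estimate in \eqref{main}}
We use Carleson's construction in the following form \cite[Theorem VIII.5.1]{Ga}. There are an absolute constant $\varepsilon>0$ and a function $\Lambda\in C^\infty(\D)$, $0\le\Lambda\le1$, such that $\Lambda=1$ where $|\theta|\ge1/2$, $\Lambda=0$ where $|\theta|<\varepsilon$, and the measure $\nu=|\bar\partial\Lambda|\,dx\,dy$ satisfies $\|\nu\|_C\lesssim1$. Note that $\varepsilon\le|\theta|\le1/2$ on the support of $\nu$.

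Assume that $\|V_\gamma g\|_{\sigma_\gamma,\exp}<1$ for $\gamma=\alpha,\beta$. Given an arc $I$ with center $\xi_I$, put $z_I=(1-m(I))\xi_I$. Choose $c$ as in \eqref{def} for $z=z_I$ and $\lambda=1$. Let $G$ be the analytic function with
$$
\re G=1+P[\Psi(|V_\gamma g-c|)\sigma_\gamma],\qquad \im G(z_I)=0 .
$$
Then $G(z_I)\le2$. Since $|G^{1/2}|\le\sqrt2\re G^{1/2}$, we have $G^{1/2}\in H^1$ and $\int|G|^{1/2}P_{z_I}\,dm\le2$.

On the support of $\nu$ we have $P[\sigma_\gamma]\ge1/3$. There Jensen's inequality gives
$$
e^{|w_\gamma-c|}\le2\Psi(|w_\gamma-c|)+4\le6|G| .
$$
Applying the Carleson embedding theorem to $G^{1/2}(1-|z_I|^2)/(1-\bar z_Iz)^2\in H^1$, we get
$$
\int_{Q_I}e^{|w_\gamma-c|/2}\,d\nu\lesssim m(I).
$$
Lemma \ref{lext}, applied to the real and imaginary parts of $w_\gamma/2$, provides $\varphi_\gamma\in\mathrm{BMOA}$ with $\|\varphi_\gamma\|_{m^*}+\||w_\gamma-\varphi_\gamma|\,\nu\|_C\lesssim1$. Put
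$$
h=g-\frac{(\theta-\beta)\varphi_\alpha-(\theta-\alpha)\varphi_\beta}{\alpha-\beta}\in H^2 .
$$
By \eqref{id}, $\||h|\,\nu\|_C\lesssim|\alpha-\beta|^{-1}$.

Let $F\in K^2_\theta\cap zH^2$. Since $F\perp\theta H^2$,
$$
\ov{\Phi_g(F)}=\frac1{\alpha-\beta}\int\bar F(\alpha\varphi_\beta-\beta\varphi_\alpha)\,dm+\int\bar Fh\,dm .
$$
The first term is $O(\|F\|_1/|\alpha-\beta|)$ by Fefferman's theorem, because $F(0)=0$. For the second term, write $\bar F=zF^\sharp/\theta$ on $\T$. The function $\Lambda/\theta$ is smooth and bounded in $\D$, and it has radial limits $1/\theta$ almost everywhere. Also $F^\sharp h\in H^1$. By Green's formula,
$$
\int\bar Fh\,dm=\lim_{r\to1}\frac1{2\pi i}\oint_{|z|=r}\frac{F^\sharp h\Lambda}{\theta}\,dz=\lim_{r\to1}\frac1\pi\iint_{|z|<r}\frac{F^\sharp h}\theta\,\bar\partial\Lambda\,dx\,dy .
$$
By the Carleson embedding theorem, the modulus of this is at most
$$
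\frac1{\pi\varepsilon}\int|F^\sharp||h|\,d\nu\lesssim\frac{\|F^\sharp\|_1}{|\alpha-\beta|}=\frac{\|F\|_1}{|\alpha-\beta|}.
$$
Theorem \ref{t1} is proved. \qed

\subsection{Proof of Theorem 1$'$}
The Young functions $\Psi$ and $\Psi_*$ are complementary. On a finite measure space, the Orlicz space $L^\Psi$ is the dual of $L^{\Psi_*}$, and bounded functions are dense in $L^{\Psi_*}$. Apply this to the measures $P_z\sigma_\gamma$ and to the functions of mean zero. For every continuous $\Phi_g$ we find that the supremum of $|\Phi_g(F)|$ over $\gamma$-molecules is comparable to $\|V_\gamma g\|_{\sigma_\gamma,\exp}$.

By \eqref{main} and the Hahn--Banach theorem, the molecules are uniformly bounded in $L^1$. For the same reason, the closed absolutely convex hull of the $\alpha$- and $\beta$-molecules contains a ball of radius $\asymp|\alpha-\beta|$ in $K^1_\theta\cap zH^1$. Successive approximation gives the series. \qed

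\subsection{The one-component case}\label{soc}
Let $\mu$ be a Clark measure of a one-component function; here constants depend on $\theta$. By \cite[Section 3.2]{Be}, $m(\Delta)\lesssim\mu(\Delta)$ for arcs of positive mass, and $\mu(\Delta)\lesssim m(\Delta)$ for arcs containing two atoms. It follows that
$$
\|b\|_{\mu^*}\lesssim\sup_z\inf_c\|b-c\|_{L^2(P_z\mu)}\lesssim\|b\|_{\mu,\exp}\lesssim\|b\|_{\mu^*}.
$$
Only the last inequality needs comment. Let $\Delta$ be the smallest closed arc centered at $z/|z|$ that contains two atoms and has measure at least $1-|z|$. Take $c=b(\xi)$ if $\xi$ is the only atom in the interior of $\Delta$, and $c=\langle b\rangle_{\Delta,\mu}$ otherwise. Then sum the John--Nirenberg inequalities for the doubling measure $\mu$ over the arcs $2^k\Delta$.

For $b=V_\gamma g$ and $\mu=\sigma_\gamma$, the second quantity in the chain is independent of $\gamma$ by Lemma \ref{lid}. So Theorem \ref{t1} contains \eqref{bes}.

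\section{Proof of Theorem \ref{t2}}

We shall verify the following criterion from \cite[Theorem 1]{Be}.

\begin{Known}[Bessonov]
Let $\mu$ be a Clark measure of $\theta$ with infinite support. Then $\theta$ is one-component if and only if the following three conditions hold.
\begin{itemize}
\item[(a)] The measure $\mu$ is discrete, its atoms are isolated, and $m(\supp\mu)=0$. Each atom $\xi$ has neighbouring atoms $\xi_\pm$ on both sides. Each component of the complement of the set of accumulation points of $\supp\mu$ contains atoms.
\item[(b)] $\mu\{\xi\}\asymp|\xi-\xi_\pm|$ uniformly over the atoms $\xi$.
\item[(c)] $\int_{\T\setminus\{\eta\}}(1-\bar\xi\eta)^{-1}\,d\mu(\xi)$ is bounded uniformly over the atoms $\eta$.
\end{itemize}
\end{Known}

In this section constants may depend on $\theta$, and an arc is any connected subset of $\T$.

\subsection{Preliminaries}
Replacing $\theta$ by $\bar\alpha\theta$, we assume that $\alpha=1$. Put $\mu=\sigma_1$ and
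$$
\cH(z)=\frac{1+\theta(z)}{1-\theta(z)}=\int_\T\frac{\xi+z}{\xi-z}\,d\mu(\xi)+i\im\cH(0).
$$
If $\mu(E)>0$, let $F_E=V_1^{-1}(\chi_E/\mu(E))$. Given $\eta\in\T$ and $r>0$, let $I_r=I_r(\eta)$ be the closed arc of measure $\min(r,1)$ centered at $\eta$. For $r\le1$ put $z_r=(1-r)\eta$ and $\varrho(r)=\mu(I_r)/r$. Observe that
\begin{equation}\label{triv}
\varrho(r)\lesssim\re\cH(z_r),\qquad |1-\theta|=2/|1+\cH|\le2/|\cH| .
\end{equation}
The first lemma holds for every inner function.

\begin{Lem}\label{llog}
If $E,E'$ are sets of positive mass contained in an arc $\Delta$, then
\begin{equation}\label{log1}
\|F_E-F_{E'}\|_1\lesssim1+\log^+\frac{m(\Delta)}{\mu(E)}+\log^+\frac{m(\Delta)}{\mu(E')}.
\end{equation}
If $0<r<r'\le1$ and $\varrho(r)>0$, then
\begin{equation}\label{log2}
\|F_{I_r}-F_{I_{r'}}\|_1\lesssim1+\log^+\frac1{\varrho(r)}+\log^+\frac1{\varrho(r')}+\int_r^{r'}|1-\theta(z_t)|^{1/2}\,\frac{dt}t .
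\end{equation}
\end{Lem}

\begin{proof}
By \eqref{weak}, $m\{|F_E|>t\}\lesssim\min(t^{-1},\mu(E)^{-1}t^{-2})$. Hence
$$
\int_J|F_E|\,dm\lesssim1+\log^+\bigl(m(J)/\mu(E)\bigr)
$$
for every arc $J$. Off $2\Delta$, formula \eqref{clark} gives $|F_E-F_{E'}|(\zeta)\lesssim m(\Delta)/|\zeta-\xi_\Delta|^2$, where $\xi_\Delta$ is the center of $\Delta$. This proves \eqref{log1}, and also \eqref{log2} for $r'<2r$.

If $r'\ge2r$, the same bounds leave only the integral of $|F_{I_r}|$ over $I_{2r'}\setminus I_{2r}$. On this set
$$
|F_{I_r}(\zeta)|\lesssim\frac{|1-\theta(\zeta)|}{|\zeta-\eta|}\lesssim|1-\theta(\zeta)|\int_r^{r'}P_{z_t}(\zeta)\,\frac{dt}t .
$$
It remains to use $\int|1-\theta|^2P_z\,dm=2\re(1-\theta(z))$.
\end{proof}

Until the end of Section \ref{send} we assume that $X_1=\bmo(\mu)$. Finite Blaschke products are one-component, so we also assume that $\supp\mu$ is infinite.

Modulo constants, $X_1$ and $\bmo(\mu)$ are Banach spaces continuously embedded in $L^1(\mu)/\C$. By the closed graph theorem, $\|\Phi_g\|\asymp\|V_1g\|_{\mu^*}$. Consequently, for sets $E,E'$ of positive mass in an arc $\Delta$,
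\begin{gather}
|\langle b\rangle_{E,\mu}-\langle b\rangle_{E',\mu}|\lesssim\|b\|_{\mu^*}\|F_E-F_{E'}\|_1,\qquad b\in\bmo(\mu),\label{D1}\\
\|F_E-F_{E'}\|_1\lesssim\mu(\Delta)/\min(\mu(E),\mu(E')).\label{D2}
\end{gather}
For \eqref{D2}, apply to $F_E-F_{E'}$ a norming functional.

Let $\Delta\ne\T$ be an arc of positive mass. For $\zeta\notin\Delta$, let $d_+(\zeta)$ be the mass of the arc running counterclockwise from $\Delta$ (excluded) to $\zeta$ (included). Define $d_-(\zeta)$ in the same way clockwise. Put
$$
E^\pm(s)=\{\zeta\notin\Delta:d_\pm(\zeta)\le s\},\qquad\Delta(s)=\Delta\cup E^+(s)\cup E^-(s).
$$
The sets $E^\pm(s)$ are (possibly empty) arcs adjacent to $\Delta$, of mass at most $s$. If $\Delta(s)\ne\T$, the closure of $\Delta(s)$ has mass at least $s$.

\begin{Lem}\label{ltest}
If $\mu(E)\ge S>0$, then
$$
\int_0^S\frac{ds}{\mu(\Delta(s))}\lesssim1+\|F_\Delta-F_E\|_1 .
$$
In particular, $\log(\mu(E)/\mu(\Delta))\le C(1+\|F_\Delta-F_E\|_1)$.
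\end{Lem}

\begin{proof}
Put $b=\int_0^S\chi_{\Delta(s)}\,\mu(\Delta(s))^{-1}ds$. We have $\Delta(s)=\{d\le s\}$, where $d=0$ on $\Delta$ and $d=\min(d_+,d_-)$ elsewhere. The oscillation of $d$ on any arc $J$ is at most $\mu(J)$. Hence $\chi_{\Delta(s)}$ is constant on $J$ for all $s$ outside an interval of length $\mu(J)$. So $\int_J|b-c|\,d\mu\le\mu(J)$ for some $c$, and $\|b\|_{\mu^*}\le2$.

On $\Delta$ the function $b$ equals the integral to be estimated, while $\langle b\rangle_{E,\mu}\le S/\mu(E)\le1$. Now apply \eqref{D1}. For the last claim take $S=\mu(E)$ and use $\mu(\Delta(s))\le\mu(\Delta)+2s$.
\end{proof}

\subsection{Upper estimates for $\mu$ and $\cH$}
Let $E$ be a Borel subset of an arc $\Delta$. Since $\|\chi_E\|_{\mu^*}\le1$, Theorem \ref{t1} gives $\|\chi_E\|_{\mu,\exp}\lesssim1$. Hence $\min(\mu(E),\mu(\Delta\setminus E))\lesssim m(\Delta)$. Take for $E$ each of the two parts into which a median $\xi$ of $\mu|_\Delta$ cuts $\Delta$. We obtain
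\begin{equation}\label{median}
\mu(\Delta\setminus\{\xi\})\le C_0m(\Delta)\quad\text{for some }\xi\in\Delta .
\end{equation}
The continuous part of $\mu$ is thus both singular and dominated by $C_0m$. So $\mu$ is discrete.

Fix $\kappa\in(0,1)$ with $\kappa C_0<1$ and $\kappa\mu(\T)<1$. By \eqref{median},
\begin{equation}\label{K}
\mu(\Delta\setminus\{\xi\})\le C_0m(\Delta)\quad\text{whenever }\xi\in\Delta\text{ and }m(\Delta)\le\kappa\mu\{\xi\}.
\end{equation}

\begin{Lem}\label{lreg}
We have $|\cH(z_r)|\lesssim1$ for all $\eta\in\supp\mu$ and all $r\in(0,1]$ with $r\ge\kappa\mu\{\eta\}$.
\end{Lem}

\begin{proof}
A non-atomic point of $\supp\mu$ is a limit of atoms whose masses tend to zero. By continuity, we may therefore assume that $\eta$ is an atom.

Combine Lemma \ref{ltest} with \eqref{log2} and \eqref{triv}. If the constant $A>|\cH(0)|$ is large enough and $|\cH(z_t)|\ge A$ on $[r,r']$, we get
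\begin{equation}\label{G}
(r'/r)^{1/2}\varrho(r')\le C\varrho(r)\min\{1,\varrho(r),\varrho(r')\}^{-C},
\end{equation}
where we may take $C\ge2$. Hence, for some $c>0$,
\begin{equation}\label{G2}
\begin{aligned}
\varrho(r')&\lesssim(r/r')^c&&\text{if }\varrho(r)\asymp1,\\
\min(\varrho(r),\varrho(r'))&\lesssim(r/r')^c&&\text{if }\varrho(r)\lesssim1 .
\end{aligned}
\end{equation}
We also need an elementary bound. If $0\le\tilde\mu\le\mu$ and $\tilde\cH(z)=\int\frac{\xi+z}{\xi-z}\,d\tilde\mu$, then integrating $|\tilde\cH'(z_t)|\lesssim\int(t+|\xi-\eta|)^{-2}\,d\tilde\mu$ gives
\begin{equation}\label{var}
|\tilde\cH(z_r)-\tilde\cH(z_{r'})|\lesssim\re\cH(z_{r'})+\int_r^{r'}\tilde\mu(I_t)\,\frac{dt}{t^2},\qquad r<r' .
\end{equation}

Put $r_0=\kappa\mu\{\eta\}$, so that $\varrho(r_0)\asymp1$ by \eqref{K}. Let $(r_1,r_2)$ be a component of $\{r\in(r_0,1):|\cH(z_r)|>A\}$. Then $|\cH(z_{r_2})|=A$. Let $K=\varrho(r_*)$ be the maximum of $\varrho$ on $[r_1,r_2]$.

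It suffices to prove that $K\lesssim1$. Indeed, \eqref{G2} then gives $\varrho(r)\lesssim\min(r/r_*,r_*/r)^c$ on $[r_1,r_2]$, and \eqref{var} shows that $\cH(z_r)=O(1)$ there.

If $r_1=r_0$, then $K\lesssim1$ by \eqref{G2}. Otherwise $|\cH(z_{r_1})|=A$, and $\varrho(r_1),\varrho(r_2)\lesssim1$. Suppose that $K$ is large. By \eqref{median}, the arc $I_{r_*}$ contains an atom $\xi$ with $\mu\{\xi\}\ge Kr_*/2$. Let $d$ be the least $r$ for which $\xi\in I_r$. Since $\varrho(r_1)\lesssim1$, we have $r_1<d\le r_*$, and so
$$
K/2\le\mu\{\xi\}/d\le K .
$$
Put $r_\xi=\kappa\mu\{\xi\}\asymp Kd$ and $\tilde\mu=\mu-\mu\{\xi\}\delta_\xi$. We estimate $\tilde\mu(I_r)/r$ on three parts of $[r_1,r_2]$.
\begin{itemize}
\item For $d\le r\le r_\xi$ it is at most $C_0$, by \eqref{K}.
\item For $r\ge r_\xi$ it is $O((r_\xi/r)^c)$, by \eqref{G2}, because $\varrho(r_\xi)\asymp1$.
\item For $r<d$ it equals $\varrho(r)$, and $\varrho(r)\le\min(K,C_0d/r)\le(C_0Kd/r)^{1/2}$ by \eqref{K}. If $\varrho(r)\ge1$, then \eqref{G} with $r'=d$ gives $K(d/r)^{1/2}\lesssim\varrho(r)$, which is impossible for large $K$. So $\varrho(r)<1$, and \eqref{G} gives $\varrho(r)\lesssim(r/d)^c$.
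\end{itemize}
By \eqref{var}, $|\tilde\cH(z_{r_1})-\tilde\cH(z_{r_2})|\lesssim\log K$.

The remaining term $\mu\{\xi\}\frac{\xi+z}{\xi-z}$ of $\cH$ has modulus $\gtrsim K$ at $z_{r_1}$, since $|\xi-z_{r_1}|\lesssim d\lesssim1/K$. At $z_{r_2}$ its modulus is at most $2\varrho(r_2)\lesssim1$. As $|\cH|=A$ at both points, we get $K\lesssim\log K$. Thus $K\lesssim1$.
\end{proof}

Lemma \ref{lreg}, \eqref{triv} and \eqref{K} imply that
\begin{equation}\label{U}
\mu(I_r(\eta)\setminus\{\eta\})\lesssim r,\qquad\eta\in\supp\mu,\ r>0 .
\end{equation}
In particular $\mu\{\xi\}\lesssim|\xi-\eta|$ for distinct atoms $\xi,\eta$, so all atoms are isolated.

Next, $\int_{\T\setminus I_r}\frac{\xi+\eta}{\xi-\eta}\,d\mu$ differs from $\cH(z_r)$ by $O(1+\re\cH(z_r))$. It is therefore bounded for $r\ge\kappa\mu\{\eta\}$. It is bounded for smaller $r$ as well: the set $I_{\kappa\mu\{\eta\}}\setminus\{\eta\}$ has mass $O(\mu\{\eta\})$, and its atoms lie at distance $\gtrsim\mu\{\eta\}$ from $\eta$. This proves condition (c). Since $\cot(t/2)-2/t$ is bounded for $0<|t|\le\pi$, it also gives
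\begin{equation}\label{H}
\Bigl|\int_{r<|t|\le R}\frac{d\mu(\eta e^{it})}t\Bigr|\lesssim1,\qquad\eta\in\supp\mu,\ 0<r<R<\pi .
\end{equation}

\subsection{Lower estimates for $\mu$}

\begin{Lem}\label{lsep}
There is $C_*$ such that, for all sets $E,E'$ of positive mass in an arc $\Delta$,
$$
\dist(E,E')\le\mu(E)\exp\Bigl(\frac{C_*\mu(\Delta)}{\min(\mu(E),\mu(E'))}\Bigr).
$$
\end{Lem}

\begin{proof}
Put $D=\dist(E,E')$ and $F=F_E-F_{E'}$, and let $L$ be a large constant. We may assume that $D>L\mu(E)$. Let $L/D<\lambda<1/\mu(E)$. For each atom $\eta\in E$, take the largest $r=r(\eta)$ with
$$
\mu(E\cap I_r(\eta))\ge\lambda r\mu(E).
$$
Then equality holds, and $\mu\{\eta\}\le r\le1/\lambda<1$. At the point $z=(1-r)\eta$, formula \eqref{clark} gives
$$
2\re\frac{F(z)}{1-\theta(z)}=\frac{P[\chi_E\mu](z)}{\mu(E)}-\frac{P[\chi_{E'}\mu](z)}{\mu(E')}\ge c\lambda-\frac C{\lambda D^2}\gtrsim\lambda .
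$$
By Lemma \ref{lreg}, $|1-\theta(z)|\gtrsim1$. Hence the non-tangential maximal function $F^*$, with a fixed large aperture, satisfies $F^*\gtrsim\lambda$ on $I_{r(\eta)}(\eta)$.

Finitely many of these arcs, with bounded overlap, cover half of the mass of $E$. So their union has Lebesgue measure $\gtrsim1/\lambda$. Integrating in $\lambda$, we obtain
$$
\log\frac D{L\mu(E)}\lesssim\|F^*\|_1\lesssim\|F\|_1 .
$$
It remains to apply \eqref{D2}.
\end{proof}

We do not yet know that $\mu$ is doubling. The next lemma rules out sparse arcs by finding a long block of scales on which the mass lies to one side of a point, in conflict with \eqref{H}.

\begin{Lem}\label{llow}
There is $\delta>0$ such that $\mu(\Delta)\ge\delta m(\Delta)$ for every arc $\Delta$ with $\mu(\Delta)>0$.
\end{Lem}

\begin{proof}
Suppose not, and let $\delta$ be small. No constant below depends on $\delta$.

\emph{Step 1. Choice of an arc.} Among the arcs with $0<\mu(\Delta)\le\delta m(\Delta)$, choose one whose measure $\ell=m(\Delta)$ exceeds half of the supremum. Put $s_k=2^k\mu(\Delta)$, and define $n$ by $4^n\le\ell/s_0<4^{n+1}$. Then $n\to\infty$ as $\delta\to0$, and $s_n\le2^{-n}\ell$.

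Since $\mu(\Delta(s_n))\le3s_n$ is small, the complement of $\Delta(s_n)$ contains the two largest atoms. So it has length $\gtrsim1$. By the choice of $\Delta$, we have $m(\Delta(s_n))\le\max(2\ell,3s_n/\delta)$. As $1/\delta<4^{n+1}$, this gives $\log(m(\Delta(s_n))/s_0)\lesssim n$.

Put $R_k=s_k/\mu(\Delta(s_k))$. Apply Lemma \ref{ltest} with $S=s_n$ and $E=\ov{\Delta(s_n)}$, and then \eqref{log1}. We get
\begin{equation}\label{sum}
\sum_{k=1}^nR_k\le2\int_0^{s_n}\frac{ds}{\mu(\Delta(s))}\le C_1n .
\end{equation}

\emph{Step 2. Choice of a block of scales.} Put $C_2=12C_*$, and fix $\tau\in(0,1]$ with $e^{C_2\tau}\le3/2$. Let $N(T)$ be a positive integer-valued function, depending only on $\theta$, to be specified at the end. Define
$$
T_1=1,\qquad N_i=N(T_i),\qquad T_{i+1}=T_i+\tau N_i .
$$
We use only $i\le i_0=\lceil8C_1/\tau\rceil$, and we take $n$ large in terms of these $T_i$ and $N_i$. Call an index $k\in(n/2,n]$ \emph{$i$-good} if
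$$
R_{k-j}\le T_i+\tau j\quad\text{for }0\le j<N_i .
$$
The numbers $T_i+\tau j$ are distinct terms of the progression $1,1+\tau,1+2\tau,\dots$. So at most $R_l/\tau$ of them are less than a given $R_l$. By \eqref{sum}, there are at most $C_1n/\tau$ pairs $(i,k)$ for which $k$ is not $i$-good. Hence, for some $i\le i_0$, at most $n/8$ indices are not $i$-good.

Fix this $i$, and write $T=T_i$, $N=N_i$. There is a block $[p,p+N)\subset(n/2,n]$ in which at least $N/2$ indices are good. Let $q$ be the last good index of the block. Then $R_k\le T+\tau N$ for $p\le k\le q$.

For these $k$ we have $s_0\le2^{-n/2}s_k\le\mu(\Delta(s_k))/3$. So at least one of the arcs $E^\pm(s_k)$ has mass at least $s_k/(3R_k)$. Suppose this happens for $E^+(s_k)$ and for $E^-(s_l)$, with $k,l\in[p,q]$. These two arcs lie in $\Delta(s_q)$ at distance $\gtrsim\ell\ge2^ns_k$ from each other. But Lemma \ref{lsep} bounds that distance by $s_k$ times a number independent of $n$, a contradiction. So one sign serves for all $k$, and we may assume that
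\begin{equation}\label{side}
\mu(E^+(s_k))\ge s_k/(3R_k),\qquad p\le k\le q .
\end{equation}

\emph{Step 3. The contradiction.} Order the points of $E^+(s_n)$ counterclockwise. Let $y_k\in\supp\mu$ be the first median of $\mu$ on $E^+(s_k)$. These points are non-decreasing in $k$.

For $p\le k<q$, apply Lemma \ref{lsep} in the arc $E^+(s_{k+1})$. Take for $E$ the part up to and including $y_k$, and for $E'$ the part from $y_{k+1}$ on. By \eqref{side}, both parts have mass at least $s_k/(6R_k)$. Hence $\dist(E,E')\le s_ke^{C_2R_k}$, which is much smaller than $\ell$. On one side $E$ and $E'$ are separated by $\Delta$. Therefore it is the arc $(y_k,y_{k+1})$ on the other side that has length $\lesssim s_ke^{C_2R_k}$.

If $k\in[p,q]$ is good, the length of the arc $(y_p,y_k)$ is thus at most
$$
C\sum_{j=1}^{k-p}2^{-j}s_ke^{C_2(T+\tau j)}\le u_k:=C_3e^{C_2T}s_k ,
$$
where we take $C_3\ge1$. Put $\mathcal M(u)=\mu\{y_pe^{it}:0<t\le u\}$. For good $k$ with $2^{k-p}\ge12T$, inequality \eqref{side} gives
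$$
\mathcal M(u_k)\ge\frac{s_k}{6T}-s_p\ge\frac{s_k}{12T},
\qquad\text{so}\qquad
\int_{u_k}^{2u_k}\mathcal M(u)\,\frac{du}{u^2}\ge\frac1{24C_3Te^{C_2T}} .
$$
The intervals $(u_k,2u_k)$ are disjoint subintervals of $(s_p,2u_q)$.

On the other hand, $2u_q<\ell$ for large $n$. So the arc $\{y_pe^{-it}:0<t\le2u_q\}$ lies in $\Delta\cup E^+(s_p)$ and has mass at most $2s_p$. By \eqref{H} and \eqref{U},
$$
\int_{s_p}^{2u_q}\mathcal M(u)\,\frac{du}{u^2}\le\frac{\mathcal M(s_p)}{s_p}+\int_{s_p<t\le2u_q}\frac{d\mu(y_pe^{it})}t\lesssim1 .
$$
Counting the good indices, we obtain
$$
N/2\le1+\log_2(12T)+C_4Te^{C_2T}.
$$
The constants $C_2$ and $C_4$ do not depend on the function $N(T)$. Choosing $N(T)$ so that this inequality fails, we reach a contradiction.
\end{proof}

\subsection{End of the proof}\label{send}
By Lemma \ref{llow}, $\varrho(r)\ge\delta$ for all $r$ at every point of $\supp\mu$. Since $\mu$ is singular, $\varrho(r)\to0$ as $r\to0$ at $m$-almost all points. Hence $m(\supp\mu)=0$.

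Let $J$ be a component of $\T\setminus\supp\mu$ and let $\xi$ be one of its endpoints. Extend $J$ slightly beyond $\xi$, apply Lemma \ref{llow}, and pass to the limit. This gives $\mu\{\xi\}\ge\delta m(J)$. So both endpoints of $J$ are atoms.

All atoms are isolated, so each of them has two neighbours. Together with \eqref{U}, the bound just proved gives (b). Every open arc meets some component $J$. Hence every component of the complement of the accumulation set contains such a $J$ together with its endpoints. This gives (a). Condition (c) was proved above, so $\theta$ is one-component. \qed

\subsection{One Clark measure is not enough}

\begin{Prop}\label{example}
There are an inner function $\theta$ and $g\in K^2_\theta$ such that $V_1g\in\bmo_{\exp}(\sigma_1)$ and
$$
\sup_{\gamma\in\T}\,\sup_{z\in\D}\,\inf_c\int|V_\gamma g-c|^2P_z\,d\sigma_\gamma<\infty ,
$$
but $\|\Phi_g\|=\infty$.
\end{Prop}

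\begin{proof}
Let $\xi_n=\exp(i2^{-n})$, and let $\theta$ have the Clark measure $\sigma_1=\mu=\sum_{n\ge1}2^{-n}\delta_{\xi_n}$. Put $b(\xi_n)=n$ and $g=V_1^{-1}b$.

For each $z\in\D$ there is $k\ge1$ such that $|1-z|\asymp2^{-k}$ and $|\xi_n-z|\gtrsim2^{-\min(n,k)}$ for all $n\ne k$. Then $2^{-n}P_z(\xi_n)\lesssim2^{-|n-k|}$ for $n\ne k$. Taking $c=k$ in \eqref{def}, we see that $b\in\bmo_{\exp}(\mu)$. The quadratic condition for all $\gamma$ follows from Lemma \ref{lid}.

Now take $\eta=1$. Then $\varrho(r)\asymp1$, and $|\im\cH(z_r)|\gtrsim\log(1/r)$ for small $r$. So $\theta(z_r)\to1$ as $r\to0$, and \eqref{log2} gives $\|F_{I_r}-F_\T\|_1=o(\log(1/r))$. However,
$$
\Phi_g(F_{I_r}-F_\T)=\langle b\rangle_{I_r,\mu}-\langle b\rangle_{\T,\mu}\asymp\log(1/r)
$$
for small $r$. Hence $\|\Phi_g\|=\infty$.
\end{proof}

\section{Truncated Hankel and Toeplitz operators}

Let $A_\psi$ be the truncated Toeplitz operator, that is, the compression to $K^2_\theta$ of multiplication by $\psi\in L^2(\T)$. Since $\ov{zK^2_\theta}=\bar\theta K^2_\theta$, we have $\Gamma_\psi=\bar\theta A_{\theta\psi}$. Thus Theorem \ref{t3} also describes the truncated Toeplitz operators with bounded symbols.

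\subsection{Proof of Theorem \ref{t3}}
By \cite[Theorem 3.1]{Sa}, $A_\psi=0$ if and only if $\psi\in\theta H^2+\ov{\theta H^2}$. So the symbols of the zero truncated Hankel operator form the closed subspace $H^2+\ov{\theta^2H^2}$ of $L^2(\T)$. This subspace is the orthogonal complement of $\ov{K^2_{\theta^2}\cap zH^2}$.

Consequently, $\psi\in L^\infty(\T)$ is a symbol of $\Gamma_\phi$ if and only if
$$
\int F\psi\,dm=\int F\phi\,dm=\Phi_{\bar\phi}(F),\qquad F\in K^2_{\theta^2}\cap zH^2 .
$$
By the Hahn--Banach theorem, such a function $\psi$ exists exactly when $\|\Phi_{\bar\phi}\|<\infty$, and its least norm equals $\|\Phi_{\bar\phi}\|$. It remains to apply Theorem \ref{t1} to the inner function $\theta^2$ with $\beta=-\alpha$. \qed

\end{document}
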